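# The exact norm of the weighted Bessel resolvent: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ancona, Faupin and Krejčiřík recently proved quantitative estimates for the weighted resolvent $r^{-1}(h_\nu-z)^{-1}r^{-1}$ of the Bessel operator $h_\nu$. We give a short proof of their main theorem by computing the norm exactly for every $\nu>0$. The upper bound is one integration by parts, used twice. The lower bound comes from the test function $r^{-1/2}(J_a+iJ_{a+1})$. It follows that their constant $2/\sqrt{(d-1)(d-3)}$ for the Laplacian is sharp in every dimension $d\ge4$, which they left as an open problem.

## 1. Introduction

### Setting

Write $L^2=L^2(0,\infty)$ and $H^1_0=H^1_0(0,\infty)$. Fix $\nu>0$ and put
$$c=\nu^2-\tfrac14 .$$
Let $h_\nu$ be the Friedrichs extension of $-\partial_r^2+c\,r^{-2}$ from $C_c^\infty(0,\infty)$. By Hardy's inequality $\|u/r\|\le 2\|u'\|$, its form domain is $H^1_0$, and multiplication by $r^{-1}$ is bounded $H^1_0\to L^2$ and $L^2\to H^{-1}$. Hence
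$$A(z)=r^{-1}(h_\nu-z)^{-1}r^{-1},\qquad z\in\mathbb C\setminus[0,\infty),$$
is bounded on $L^2$. Explicitly, $A(z)g=u/r$, where $u\in H^1_0$ solves
$$-u''+c\,r^{-2}u-zu=g/r. \tag{1}$$

Let $A_\nu^\pm=A(1\pm i0)$. We shall prove that these limits exist in the weak operator topology. Defining them by a stronger limit, or by the limit of the Green function, gives the same operators, because the matrix elements on $C_c^\infty$ are the same. As usual, $\operatorname{Im}T=(T-T^*)/2i$.

### Known results

The best previous result known to us is the following.

**Theorem A** (D'Ancona–Faupin–Krejčiřík [4, Theorem 1.1]). *Let $\nu>0$. Then:*

(i) $\|\operatorname{Im}A_\nu^\pm\|=\pi/(4\nu)$;

(ii) $\|A_\nu^\pm\|=\nu^{-2}$ *if* $\nu\le\frac12$;

(iii) $\|A_\nu^\pm\|=\nu^{-1}+O(\nu^{-3/2})$ *as* $\nu\to\infty$;

(iv) $\|A_\nu^\pm\|\le\mathcal C(\nu)$, *where*
$$\mathcal C(\nu)=\begin{cases}\nu^{-2},&0<\nu\le 1/2,\\ 2/\nu,&1/2<\nu\le 1/\sqrt3,\\ (\nu^2-\frac14)^{-1/2},&\nu>1/\sqrt3.\end{cases}$$

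For the Laplacian in $\mathbb R^d$, $d\ge3$, the uniform bound with weight $|x|^{-1}$ is found in Kato and Yajima [8], and the sharp constant for the imaginary part is due to Simon [9]. For inverse-square potentials, Burq, Planchon, Stalker and Tahvildar-Zadeh computed the smoothing constants in [2] and proved the uniform resolvent bound by a multiplier method in [3]. As noted in [4], the explicit upper bound for the Laplacian can also be extracted from the proof in [3].

### What is new

Define the continuous, decreasing function
$$M(\nu)=\begin{cases}\nu^{-2},&0<\nu\le1/\sqrt2,\\ (\nu^2-\frac14)^{-1/2},&\nu\ge1/\sqrt2.\end{cases}$$

**Theorem 1.** *For every $\nu>0$ the weak limits $A_\nu^\pm$ exist, and*
$$\|A_\nu^\pm\|=\sup_{z\notin[0,\infty)}\|A(z)\|=M(\nu), \tag{2}$$
$$\|\operatorname{Im}A_\nu^\pm\|=\sup_{z\notin[0,\infty)}\|\operatorname{Im}A(z)\|=\frac{\pi}{4\nu}. \tag{3}$$

Theorem 1 contains all of Theorem A.

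- Part (i) is in (3), and part (ii) is a case of (2).
- Part (iii) follows, with a better remainder, from $M(\nu)=\nu^{-1}+\frac18\nu^{-3}+O(\nu^{-5})$.
- Part (iv) follows from $M\le\mathcal C$. Indeed $\nu^{-2}<2/\nu$ for $\nu>\frac12$, and $\nu^4-(\nu^2-\frac14)=(\nu^2-\frac12)^2\ge0$.

To our knowledge, the exact value (2) is new for all $\nu>\frac12$. It shows that (iv) is an equality except for $\frac12<\nu<\frac1{\sqrt2}$, where we improve it. Identity (3) is known, and we include its short standard proof for completeness. Section 4 compares our argument with the earlier ones.

### Classical facts used

We use no result of [4]. Besides Hardy's inequality, we need the following facts about the Bessel functions $J_a$, $a>0$.

**(B1)** $rJ_a'=aJ_a-rJ_{a+1}$ and $rJ_{a+1}'=rJ_a-(a+1)J_{a+1}$. See [10, §3.2].

**(B2)** $\int_0^\infty J_a(r)^2\,\frac{dr}{r}=\frac1{2a}$. See [7, 6.574.2].

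**(B3)** The Hankel transform $f\mapsto\int_0^\infty\sqrt{sr}\,J_\nu(sr)f(r)\,dr$ extends to a unitary operator on $L^2$ which turns $h_\nu$ into multiplication by $s^2$. See [2, §2.1] or [5].

Fact (B3) is used only for (3).

## 2. Proof of Theorem 1

### Step 1. A first-order estimate

Let $\Lambda=r\partial_r+\frac12$. For $k\in\mathbb C$ define, on distributions on $(0,\infty)$,
$$D_\pm=\tfrac12\pm\Lambda+kr .$$
Thus $D_+f=(rf)'+krf$ and $D_-f=r(-f'+kf)$.

**Lemma 2.** *Let $\operatorname{Re}k\ge0$, and let $w,p,g\in L^2$ satisfy*
$$D_+w=p,\qquad D_-p=g-cw. \tag{4}$$
*Then $\|w\|\le M(\nu)\|g\|$ and $\|p\|\le2\|g-cw\|$.*

*Proof.* Suppose that $f\in L^2$ and $D_\pm f\in L^2$ for one of the two signs. Then $f$ is locally absolutely continuous, and
$$\operatorname{Re}(\bar f\,D_\pm f)=\big(\tfrac12+r\operatorname{Re}k\big)|f|^2\pm\tfrac12\big(r|f|^2\big)'\ \ge\ \tfrac12|f|^2\pm\tfrac12\big(r|f|^2\big)' .$$
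Since $|f|^2$ is integrable, $\liminf r|f(r)|^2=0$ both as $r\to0$ and as $r\to\infty$. Integrating between endpoints along which $r|f|^2\to0$ gives $\operatorname{Re}\langle f,D_\pm f\rangle\ge\frac12\|f\|^2$.

Apply this to the two equations in (4):
$$\operatorname{Re}\langle p,w\rangle\ge\tfrac12\|w\|^2,\qquad \operatorname{Re}\langle p,g-cw\rangle\ge\tfrac12\|p\|^2. \tag{5}$$
By Cauchy–Schwarz, $\|w\|\le2\|p\|\le4\|g-cw\|$. This proves the second claim. For the first we may assume $\|w\|=1$, so that $t:=\|p\|\ge\frac12$.

If $c\le0$, then
$$\|g\|\ge\|g-cw\|-|c|\ge\tfrac14+c=\nu^2 .$$
If $c>0$, add $c$ times the first inequality in (5) to the second. This gives $t\|g\|\ge\frac12(t^2+c)$, so
$$\|g\|\ge\min_{t\ge1/2}\frac12\Big(t+\frac ct\Big)=\begin{cases}\frac14+c=\nu^2,&c\le\frac14,\\ \sqrt c,&c\ge\frac14.\end{cases}$$
In all cases $\|g\|\ge1/M(\nu)$. ∎

### Step 2. The upper bound and the boundary values

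Write $z\notin[0,\infty)$ as $z=-k^2$ with $\operatorname{Re}k>0$. Given $g\in L^2$, let $u\in H^1_0$ solve (1), and set
$$w=u/r=A(z)g,\qquad p=u'+ku .$$
Both functions lie in $L^2$. They satisfy (4), since $D_+w=u'+ku$ and $D_-p=r(-u''+k^2u)=g-cw$. Lemma 2 therefore gives
$$\|A(z)\|\le M(\nu)\qquad\text{for all }z\notin[0,\infty).$$

Now keep $g$ fixed and let $z\to1$ with $\operatorname{Im}z>0$, so that $k\to-i$. By Lemma 2 the pairs $(w,p)$ stay bounded in $L^2\times L^2$. Testing (4) against $C_c^\infty$ shows that every weak limit point solves (4) with $k=-i$. That system has at most one solution in $L^2\times L^2$, by Lemma 2 applied to the difference of two solutions. Hence $A(z)g$ converges weakly.

Thus $A_\nu^+$ exists, with $\|A_\nu^+\|\le\sup_z\|A(z)\|\le M(\nu)$. Moreover,
$$\text{if }w,p,g\in L^2\text{ satisfy (4) with }k=-i,\text{ then }A_\nu^+g=w. \tag{6}$$
Since $A(\bar z)=A(z)^*$, the limit $A_\nu^-$ also exists and equals $(A_\nu^+)^*$. So it suffices to treat $A_\nu^+$.

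### Step 3. The lower bound

Take $k=-i$. For $a>0$ let $j_a=r^{-1/2}J_a$. By (B1) and (B2),
$$\Lambda j_a=aj_a-rj_{a+1},\qquad \Lambda j_{a+1}=rj_a-(a+1)j_{a+1},\qquad \|j_a\|^2=\frac1{2a}.$$
Put
$$w=j_a+ij_{a+1}\in L^2,\qquad t=a+\tfrac12 .$$
In $(\Lambda-ir)w$ the terms containing the factor $r$ cancel, leaving $aj_a-i(a+1)j_{a+1}$. Therefore
$$D_+w=t\bar w,\qquad D_-\bar w=\bar w-\overline{D_+w}=\bar w-tw .$$
So (4) holds with $p=t\bar w$ and
$$g=t\bar w+(c-t^2)w=(\nu^2-a^2)\,j_a+i\big(\nu^2-(a+1)^2\big)\,j_{a+1}. \tag{7}$$
By (6), $A_\nu^+g=w$. It remains to choose $a$.

*If $\nu>1/\sqrt2$*, take $a=\sqrt c-\frac12>0$. Then $t^2=c$ and $g=\sqrt c\,\bar w$. Hence $\|A_\nu^+\|\ge c^{-1/2}=M(\nu)$.

*If $\nu\le1/\sqrt2$*, let $a\downarrow0$. Then $\|j_a\|\to\infty$ while $\|j_{a+1}\|$ stays bounded, so (7) gives $\|g\|/\|w\|\to\nu^2$. Hence $\|A_\nu^+\|\ge\nu^{-2}=M(\nu)$.

Together with Step 2, this proves (2).

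### Step 4. The imaginary part

Let $g\in C_c^\infty(0,\infty)$. Apply (B3) to $g/r$ and substitute $\lambda=s^2$:
$$\langle g,A(z)g\rangle=\int_0^\infty\frac{\rho(\lambda)}{\lambda-z}\,d\lambda,\qquad \rho(\lambda)=\frac12\Big|\int_0^\infty r^{-1/2}J_\nu(\sqrt\lambda\,r)\,g(r)\,dr\Big|^2 .$$
The function $\rho$ is continuous. By Cauchy–Schwarz, (B2) and the scale invariance of $dr/r$, we have $0\le\rho\le\|g\|^2/(4\nu)$.

For $\pm\operatorname{Im}z>0$, the function $\lambda\mapsto\operatorname{Im}(\lambda-z)^{-1}$ is $\pm\pi$ times a Poisson kernel. For $z<0$ it vanishes on $(0,\infty)$. Hence
$$|\langle g,\operatorname{Im}A(z)\,g\rangle|\le\frac{\pi}{4\nu}\|g\|^2,\qquad \langle g,\operatorname{Im}A_\nu^+\,g\rangle=\pi\rho(1)=\frac\pi2|\langle j_\nu,g\rangle|^2 .$$
Both statements extend to all $g\in L^2$ by density. Since the operators are self-adjoint, the first gives $\|\operatorname{Im}A(z)\|\le\pi/(4\nu)$, and the second gives $\|\operatorname{Im}A_\nu^+\|=\frac\pi2\|j_\nu\|^2=\pi/(4\nu)$. This proves (3), and with it Theorems 1 and A. ∎

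## 3. Sharp constants in higher dimensions

Let $H$ be the Friedrichs extension from $C_c^\infty(\mathbb R^d\setminus\{0\})$ of one of the following operators.

- The inverse-square operator $-\Delta+\kappa|x|^{-2}$, with $d\ge2$ and $\kappa>-(d-2)^2/4$. Set $\nu_*=\sqrt{(d-2)^2/4+\kappa}$.
- The Aharonov–Bohm operator $\big(-i\nabla-\alpha|x|^{-2}(-x_2,x_1)\big)^2$, with $d=2$ and $\alpha\in\mathbb R\setminus\mathbb Z$. Set $\nu_*=\operatorname{dist}(\alpha,\mathbb Z)$.

**Corollary 3.** *In both cases,*
$$\sup_{z\notin[0,\infty)}\big\||x|^{-1}(H-z)^{-1}|x|^{-1}\big\|=M(\nu_*),\qquad \sup_{z\notin[0,\infty)}\big\||x|^{-1}\operatorname{Im}(H-z)^{-1}|x|^{-1}\big\|=\frac{\pi}{4\nu_*}.$$
*In particular,*
$$\sup_{z\notin[0,\infty)}\big\||x|^{-1}(-\Delta-z)^{-1}|x|^{-1}\big\|=\begin{cases}4,&d=3,\\[2pt] \dfrac{2}{\sqrt{(d-1)(d-3)}},&d\ge4.\end{cases} \tag{8}$$

*Proof.* We use the standard partial wave decomposition: expand in spherical harmonics and multiply by $r^{(d-1)/2}$. This unitary map turns $|x|$ into $r$, and $H$ into a direct sum of operators $h_\nu$. The orders are $\nu=\sqrt{(\ell+d/2-1)^2+\kappa}$, $\ell=0,1,\dots$, in the first case, and $\nu=|m-\alpha|$, $m\in\mathbb Z$, in the second. In both cases the smallest order is $\nu_*$.

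The norm of a direct sum is the supremum of the norms, and both $M(\nu)$ and $\pi/(4\nu)$ decrease in $\nu$. So Theorem 1 gives the two identities. For (8), take $\kappa=0$, so that $\nu_*=d/2-1$. ∎

Corollary 3 contains Theorems 1.2, 1.4, 1.5 and 1.6 of [4]. The equality in (8) for $d\ge4$ answers the open problem stated in [4, §1.4].

## 4. Comparison with earlier proofs, and credit

**Parts (ii) and (iii).** In [4], part (iii) rests on an infinite matrix representation of $A_\nu^\pm$. Its proof constructs two families of basis vectors from Jacobi polynomials and computes all matrix entries, one of them by Mellin transforms. A Hilbert–Schmidt approximation and the norm of a Volterra operator then give the asymptotics. Part (ii) uses a separate logarithmic trial sequence. Here Step 3 replaces both arguments. The matrix representation is not needed, and we do not reprove it.

**Part (iv).** The proof in [4] combines four multiplier identities. It produces error terms in $|\operatorname{Im}z|/\operatorname{Re}z$, which are removed by a maximum principle supported by bounds on the Green function.

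The more direct argument of [3], which also covers non-radial potentials, in effect pairs the equation with $r(u'+ku)$. We owe the choice of the unknown $p=u'+ku$ to that paper. To control the resulting terms in $\operatorname{Re}k$, [3] proves a separate Hardy inequality with weight $(1+2r\operatorname{Re}k)e^{-2r\operatorname{Re}k}$.

Our simplification is to write the equation as the symmetric first-order system (4). The multiplier identity then splits into the two inequalities (5), which are instances of a single computation. The terms in $\operatorname{Re}k$ are discarded before the two are combined. So no weighted Hardy inequality, maximum principle, kernel bound or endpoint asymptotics is needed. The same lemma holds for $\operatorname{Re}k=0$, where it constructs and characterises the boundary values.

**Classical ideas.** For $k=0$, the first inequality in (5) is the usual integration-by-parts proof of Hardy's inequality. It is equivalent to the bound $\|I-C\|\le1$ for the Cesàro operator $C$; see [1]. Obtaining boundary values from compactness and uniqueness under a radiation condition, here $p\in L^2$, is the classical limiting absorption argument; see [6]. Step 4 follows the approach of [9] and [2].
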